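# The Best Fidelity of State Transfer on Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how close to perfect state transfer on a path can be, for the quantum walk of the XY-Hamiltonian. Let $F$ be the supremum over time of the modulus of the transition amplitude between distinct vertices $a$ and $b$ of the path on $n$ vertices. If $a+b\ne n+1$, then $F\le 15/16$. If $a+b=n+1$, then $F>1/2$, and each odd prime $p\mid n+1$, with at most one explicit exception, forces a loss of order $p^{-2}$ if $p\mid a$ and of order $p^{-3}$ if $p\nmid a$. We prove that $1-F$ equals the largest of these losses up to a factor $O(\log\log n)$, and up to a constant factor when the number of primes is bounded. If $n$ is odd and every odd prime factor of $n+1$ divides $a$, then $F=\cos^2(\pi/2p)$, where $p$ is the least such prime. The case $F=1$ is van Bommel's characterization of pretty good state transfer on paths.

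## 1. Introduction

A chain of uniformly coupled spins is the simplest quantum wire, and its use for communication goes back to Bose [2]. We represent the chain by the path $P_n$ with vertices $1,\dots,n$ and adjacency matrix $A$. Under the XY-Hamiltonian a single excitation evolves by $U(t)=\exp(itA)$, so an excitation placed at $a$ is found at $b$ at time $t$ with probability $|U(t)_{a,b}|^2$. For $a\neq b$ we define the *best fidelity*
$$F=F_n(a,b)=\sup_{t\in\mathbb R}|U(t)_{a,b}|.$$

There is *perfect state transfer* if $|U(t)_{a,b}|=1$ for some $t$. Christandl et al. [4] showed that between end vertices this requires $n\le 3$. There is *pretty good state transfer* if $F=1$, a notion due to Godsil [9] and to Vinet and Zhedanov [18]. Godsil, Kirkland, Severini and Smith settled this question for end vertices.

**Theorem 1** [10]. *For $n\ge2$, we have $F_n(1,n)=1$ exactly when $n+1$ is a prime, twice a prime, or a power of two.*

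Coutinho, Guo and van Bommel [7] found further examples among internal vertices, and van Bommel proved that the resulting list is complete.

**Theorem 2** [7, 16]. *For $a\ne b$, we have $F_n(a,b)=1$ exactly when $a+b=n+1$ and either $n+1$ is a power of two, or $n+1=2^\nu p$ with $p$ an odd prime, $\nu\ge0$ and $2^\nu\mid 2a$.*

Later characterizations on paths treat states supported on several qubits [17] and fractional revival [3]. Like Theorem 2, they decide whether a supremum equals $1$. Quantitative estimates are known for paths with weighted loops at the ends [14]. There is also the general bound $F\le\sum_j|(E_j)_{a,b}|$ in terms of the spectral idempotents, studied for chains by Jonckheere, Langbein and Schirmer [12] and underlying peak state transfer [6]. When $a+b=n+1$, however, that bound equals $1$. The linear relations among the eigenvalues of paths have recently also been used to study mixing at random times [13]. To my knowledge, no earlier work determines the size of $1-F$ for the mirror pairs excluded by Theorem 2, which include the end vertices of almost every path.

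This paper supplies that estimate. Put $N=n+1$ and suppose $a+b=N$, so that $a\ne N/2$. Call an odd prime $p\mid N$ *exempt* if $p\nmid a$ and $N\mid 2pa$. Define
$$S_0=\{p\text{ odd prime}: p\mid N,\ p\mid a\},\qquad S_1=\{p\text{ odd prime}: p\mid N,\ p\nmid a,\ p\text{ not exempt}\}.$$
Let $p_0=\min S_0$, $p_1=\min S_1$ and $r=|S_1|$. The minimum of an empty set is $\infty$, and the corresponding terms below are read as $0$. Our main result, Theorem 14, is that
$$\max\Big\{\frac1{p_0^2},\frac1{2p_1^3}\Big\}\ \le\ 1-F\ \le\ C\Big(\frac1{p_0^2}+\frac{\log(2\min\{r,p_1\})}{p_1^3}\Big)$$
with an absolute constant $C$. Both sides vanish precisely in the cases of Theorem 2. Thus the best fidelity is governed by the smallest relevant primes, and a long path need not be worse than a short one. We also find $F$ exactly for infinite families with $F<1$, and show that $F>1/2$ for every mirror pair.

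Section 2 turns the problem into an optimization over a vector space and proves the lower bound on $1-F$. Section 3 gives the exact values and the bound $F>1/2$. Section 4 proves the main theorem.

## 2. Preliminaries

Write $e(\xi)=e^{2\pi i\xi}$, and let $\mathbb E$ denote the average over a finite set, which is $\mathbb Z_{2N}$ unless stated otherwise. All implied constants are absolute.

For $j\in\mathbb Z_{2N}$ put $\theta_j=2\cos(\pi j/N)$. The eigenvalues of $P_n$ are $\theta_1,\dots,\theta_n$, with eigenvectors $(\sin(\pi kj/N))_{k=1}^n$. Hence
$$U(t)_{a,b}=\mathbb E\Big[2\sin\frac{\pi aj}{N}\sin\frac{\pi bj}{N}\,e^{it\theta_j}\Big].\tag{1}$$
As in [1, 10, 16], we control the phases through Kronecker's theorem.

**Theorem 3** (Kronecker; see [15]). *Let $\vartheta_j$ and $x_j$ be finite families of real numbers. Suppose that $\sum \ell_jx_j\in2\pi\mathbb Z$ for all integers $\ell_j$ with $\sum\ell_j\vartheta_j=0$. Then $(e^{ix_j})_j$ lies in the closure of $\{(e^{it\vartheta_j})_j:t\in\mathbb R\}$.*

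We first dispose of pairs that are not mirror images.

**Lemma 4.** *If $a\ne b$ and $a+b\ne N$, then $F\le15/16$.*

**Proof.** Let $w_a(j)=1-\cos(2\pi aj/N)$, and define $w_b$ likewise. Both have mean $1$ and values in $[0,2]$. Since $a\not\equiv\pm b\pmod N$, the two cosines are orthogonal, so $\mathbb E(w_a-w_b)^2\ge1$. By (1),
$$F\le\mathbb E\sqrt{w_aw_b}=1-\tfrac12\mathbb E(\sqrt{w_a}-\sqrt{w_b})^2\le1-\tfrac1{16}\mathbb E(w_a-w_b)^2\le\tfrac{15}{16}.\qquad\square$$

From now on $b=N-a$ and $a\ne N/2$. Put
$$\alpha(j)=aj/N\in\mathbb R/\mathbb Z,\qquad w(j)=2\sin^2\pi\alpha(j).$$
Then (1) becomes $U(t)_{a,b}=-\mathbb E[(-1)^jw(j)e^{it\theta_j}]$. Summing a geometric series shows that
$$\text{if }N\nmid 2ka,\text{ then }j\mapsto w(kj)\text{ has mean }1\text{ on each parity class}.\tag{2}$$
This applies to $k=1$ and to every $k\in S_1$.

For an odd prime $p\mid N$, a *$p$-line* is a set $\{j+2Nk/p:0\le k<p\}\subseteq\mathbb Z_{2N}$. Each line lies in one parity class. If $p\mid a$, then $\alpha$ is constant on each $p$-line. If $p\nmid a$, then $\alpha$ maps each $p$-line bijectively onto a coset of $\frac1p\mathbb Z/\mathbb Z$. If there is an exempt prime, then all other odd prime factors of $N$ divide $a$, and so $S_1=\emptyset$.

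Call $x:\mathbb Z_{2N}\to\mathbb R$ *admissible* if
$$x(-j)=x(j),\qquad x(j+N)=-x(j),$$
and $x$ sums to zero on every $p$-line, for every odd prime $p\mid N$. The function $j\mapsto\cos(\pi uj/N)$ is admissible whenever $\gcd(u,2N)=1$. For $u=1$, the vanishing line sums are the cosine identities used in [16].

A *target* is a function $\tau(j)=\pi j+\delta$, where $\delta\in\{\pm\pi/2\}$ if $N$ is odd and $\delta\in\{0,\pi\}$ if $N$ is even. Modulo $2\pi$, a target for odd $N$ is $\pm(-1)^j\pi/2$. A target for even $N$ is $\pi$ on one parity class and $0$ on the other.

The next lemma describes the closure of the set of phases for paths. For the general viewpoint, see [5].

**Lemma 5.** *With $x$ ranging over admissible functions and $\tau$ over targets,*
$$F=\sup_x\big|\mathbb E[(-1)^jw(j)e^{ix(j)}]\big|,\qquad 1-F=\inf_{x,\tau}L(x,\tau),$$
*where $L(x,\tau)=\mathbb E[w\,(1-\cos(x-\tau))]$.*

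**Proof.** Each function $j\mapsto t\theta_j$ is admissible, so $F$ is at most the supremum.

Conversely, let $x$ be admissible. Its Fourier coefficients vanish at even frequencies because $x(j+N)=-x(j)$. They vanish at multiples of each odd prime $p\mid N$ because of the line sums. As $x$ is real and even, it is a real combination of the functions $\cos(\pi uj/N)$ with $\gcd(u,2N)=1$. An integer relation $\sum\ell_j\theta_j=0$ is preserved by the Galois automorphism $e^{\pi i/N}\mapsto e^{\pi iu/N}$. Hence $\sum\ell_jx(j)=0$, and Theorem 3 gives the first formula.

The substitution $j\mapsto j+N$ shows that the mean in that formula is real for even $N$ and purely imaginary for odd $N$. Its modulus is therefore $\max_\tau\mathbb E[w\cos(x-\tau)]$. Since $\mathbb Ew=1$, the second formula follows. $\square$

The phase errors on a line cannot all vanish. We use a standard inequality to measure their cost.

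**Lemma 6.** *If $0\le\gamma\le\pi$ and $\eta_1+\dots+\eta_p\equiv\pm\gamma\pmod{2\pi}$, then $\sum_k\cos\eta_k\le p\cos(\gamma/p)$.*

**Proof.** Let $T$ be the cyclic shift on $\mathbb C^p$ with weights $e^{i\eta_k}$. It is unitary and $T^p=e^{\pm i\gamma}I$, so its eigenvalues have real part at most $\cos(\gamma/p)$. The sum in question is $\operatorname{Re}\,\mathbf 1^*T\mathbf 1$. $\square$

**Lemma 7.** *If $p\in S_0$, then $F\le\cos(\pi/2p)$ for odd $N$ and $F\le\cos^2(\pi/2p)$ for even $N$. In both cases $1-F\ge1/p^2$. If $p\in S_1$, then $1-F\ge1/(2p^3)$.*

**Proof.** Fix an admissible $x$ and a target $\tau$. Let $\eta(j)\in[-\pi,\pi]$ represent $x(j)-\tau(j)$ modulo $2\pi$. Let $\gamma=\pi/2$ if $N$ is odd and $\gamma=\pi$ if $N$ is even. Call a $p$-line *bad* if $\tau\not\equiv0\pmod{2\pi}$ on it. All lines are bad for odd $N$, and those of one parity class are bad for even $N$. On a bad line $\tau$ is constant modulo $2\pi$ and $p$ is odd, so $\sum\eta\equiv\pm\gamma\pmod{2\pi}$.

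Suppose $p\in S_0$. Then $w$ is constant on each $p$-line. By Lemma 6 and (2),
$$L\ge1-\cos\frac{\pi}{2p}\quad(N\text{ odd}),\qquad L\ge\frac12\Big(1-\cos\frac\pi p\Big)=\sin^2\frac{\pi}{2p}\quad(N\text{ even}).$$
Both bounds are at least $2\sin^2(\pi/4p)\ge1/p^2$.

Suppose $p\in S_1$, and consider the bad line through $j$. If $w(pj)\ne0$, then $w$ has no zero on this line. The identity $\sum_{k=0}^{p-1}\csc^2(\xi+\pi k/p)=p^2\csc^2p\xi$ then gives $\sum 1/w=p^2/w(pj)$ on the line. We have $\sum|\eta|\ge\gamma$ and $1-\cos\eta\ge2\eta^2/\pi^2$. The Cauchy–Schwarz inequality therefore yields
$$\sum w(1-\cos\eta)\ge\frac{2\gamma^2}{\pi^2}\cdot\frac{w(pj)}{p^2}.$$
This is also true if $w(pj)=0$. Divide by $p$ and average using (2). We obtain $L\ge1/(2p^3)$ for odd $N$ and $L\ge1/p^3$ for even $N$. $\square$

## 3. Exact Values and a Uniform Bound

To bound $F$ from below we construct admissible functions. The difficulty is to meet the conditions for all primes at once without adding up their separate costs.

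For a finite set $Q$ of odd primes, let $X_Q=\prod_{q\in Q}\mathbb Z_q$. A function on $X_Q$ is *balanced* if it sums to zero whenever one coordinate varies and the others are fixed.

Such functions can be moved to $\mathbb Z_{2N}$ as follows. If $p^s$ is the exact power of $p$ dividing $N$, put
$$d_p(j)=\big\lfloor(j\bmod p^s)/p^{s-1}\big\rfloor\in\mathbb Z_p.$$
This digit takes each value once on every $p$-line. It is constant on $q$-lines for $q\ne p$, and it has period $N$. So a balanced function on $X_{S_0}$, composed with $(d_p)_{p\in S_0}$, has period $N$, sums to zero on $p$-lines for $p\in S_0$, and is constant on all other lines.

Let $K\ge2$, and let $D$ be a positive integer with $D\equiv1\pmod K$. Define $g:\mathbb Z_K\to\mathbb Z$ by $g(0)=1-K$ and $g=1$ elsewhere, so that $g$ has sum zero. A map $\omega:\mathbb Z_q\to\mathbb Z_K$ is a *$(K,D)$-word* if each nonzero letter occurs the same number $\mu\ge 0$ of times, and $0$ occurs $\mu+\varepsilon D$ times for some positive integer $\varepsilon$.

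**Lemma 8.** *Given a $(K,D)$-word $\omega_q$ for each $q\in Q$, define*
$$y(k)=\frac1D\,g\Big(\sum_{q\in Q}\omega_q(k_q)\Big),\qquad k\in X_Q.$$
*There is a function $u:X_Q\to\{1,1-K\}$ such that $u-y$ is balanced.*

**Proof.** In $\omega_q$, mark $\varepsilon_qD$ positions that carry the letter $0$. Every letter then occurs equally often among the unmarked positions. Choose $c_q:\mathbb Z_q\to\mathbb Z_D$ so that it is $0$ on the unmarked positions and takes each value $\varepsilon_q$ times on the marked ones.

Let $\iota:\mathbb Z_D\to\mathbb Z_K$ send $c\in\{0,\dots,D-1\}$ to $c\bmod K$. It takes the value $0$ once more often than each other value. Hence $\sum_cg(v+\iota(c))=g(v)$ for every $v\in\mathbb Z_K$. Set
$$u(k)=g\Big(\sum_q\omega_q(k_q)+\iota\Big(\sum_qc_q(k_q)\Big)\Big).$$
Let $k_q$ vary, and let $v$ be the sum of the letters in the other coordinates. The unmarked positions contribute $0$ to both $\sum u$ and $\sum y$. The marked positions contribute $\varepsilon_qg(v)$ to both. $\square$

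With $K=2$, this shows that the least prime accounts for the whole loss.

**Theorem 9.** *Suppose $a+b=N$, $a\ne b$ and $S_1=\emptyset$. If $N$ is even, then $F=\cos^2(\pi/2p_0)$. If $N$ is odd and $|S_0|\le1$, then $F=\cos(\pi/2p_0)$. In particular, $F=1$ if $S_0$ is also empty.*

**Proof.** By Lemma 7 it suffices to attain these values. We first choose a balanced function $z$ on $X_{S_0}$.

- If $S_0=\emptyset$, take $z=1$ and read $1/p_0$ as $0$.
- If $S_0\ne\emptyset$ and $N$ is even, apply Lemma 8 with $K=2$, $D=p_0$, $\varepsilon_q=1$ and $\mu_q=(q-p_0)/2$. Then $z=u-y$ satisfies $z\equiv1\pm1/p_0\pmod2$ at each point.
- If $S_0=\{p_0\}$ and $N$ is odd, choose $u:\mathbb Z_{p_0}\to\{1,-3\}$ with sum $\pm1$ and subtract its mean. This gives $z\equiv1\pm1/p_0\pmod4$.

Regard $z$ as a function on $\mathbb Z_{2N}$ through the digits $d_p$.

Next we choose a function $\kappa$. Let $M=N/\gcd(a,N)$. The equation $\alpha(j)=1/2$ holds exactly when $M$ is even and $j\equiv M/2\pmod M$. For odd $N$, put $\kappa(j)=(-1)^j\pi/2$. For even $N$, let $2^\nu$ be the exact power of two dividing $N$. Select the odd class if $4\mid M$, and the even class otherwise. Put $\kappa=0$ off the selected class. On it, put $\kappa(j)=\pi$ if $(j\bmod2^{\nu+1})<2^\nu$, and $\kappa(j)=-\pi$ otherwise.

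In all cases $\kappa$ is constant on lines, satisfies $\kappa(j+N)=-\kappa(j)$, vanishes where $\alpha=1/2$, and is congruent modulo $2\pi$ to a target $\tau$. Define
$$x(j)=\begin{cases}\kappa(j)z(j),&0<\alpha(j)<1/2,\\ \kappa(-j)z(-j),&1/2<\alpha(j)<1,\\0,&\alpha(j)\in\{0,1/2\}.\end{cases}$$
Then $x$ is even and $x(j+N)=-x(j)$. For $p\in S_0$ it sums to zero on $p$-lines, because $\alpha$ is constant on them. If there is no exempt prime, $x$ is admissible.

Suppose $q$ is exempt. Then $M\in\{q,2q\}$, so for even $N$ the selected class is the even one. Every $q$-line on which $\kappa\ne0$ therefore has exactly one point with $\alpha=0$, and $x$ vanishes on all other $q$-lines. At each point with $\alpha(j)=0$, redefine
$$x(j)=-\sum_{k=1}^{q-1}x(j+2Nk/q).$$
The set $\{\alpha=0\}$ is invariant under negation, under translation by $N$, and under translation along $p$-lines for $p\in S_0$. So the earlier conditions persist, and $x$ is now admissible. Only points with $w=0$ were changed.

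Wherever $w\ne0$, the error $x-\tau$ modulo $2\pi$ is as follows. For odd $N$ it is $\pm\pi/2p_0$. For even $N$ it is $\pm\pi/p_0$ on the selected class and $0$ on the other. Lemma 5 and (2) give the stated values. $\square$

For example, $F_8(3,6)=\sqrt3/2$ and $F_{11}(3,9)=3/4$. For every prime $q>3$ we have $F_{3q-1}(q,2q)=\cos(\pi/2q)$, which tends to $1$ although none of these paths has pretty good state transfer.

Even when $N$ has many small prime factors, the fidelity stays bounded below.

**Theorem 10.** *If $a+b=N$ and $a\ne b$, then $F>1/2$.*

**Proof.** Suppose $N$ is even. Let $\mathcal C$ be the parity class that does not contain $N/2$, so that $\theta_j\ne0$ on $\mathcal C$. The function equal to $t\theta_j$ on $\mathcal C$ and to $0$ elsewhere is admissible. Lemma 5 gives
$$F\ge\tfrac12-\mathbb E\big[\mathbf 1_{\mathcal C}(j)\,w(j)\cos t\theta_j\big].$$
As a function of $t$, the subtracted term is a trigonometric sum with mean zero that is positive at $t=0$. It therefore takes a negative value.

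Suppose $N$ is odd, and put $d=\gcd(a,N)$. Let $h$ be any integer with $\gcd(h,N)=d$, and choose $u$ coprime to $N$ with $a\equiv hu\pmod N$. Let $f(\phi)$ be a real combination of $\cos\phi$ and $\cos2\phi$. The function $x(j)=(-1)^jf(2\pi uj/N)$ is admissible, since $N+2u$ and $N+4u$ are coprime to $2N$. Write $\sin f(\phi)=\sum_lG_le^{il\phi}$. Lemma 5 gives
$$F\ge\Big|\mathbb E_{k\in\mathbb Z_N}\Big[\Big(1-\cos\frac{2\pi hk}N\Big)\sin f\Big(\frac{2\pi k}N\Big)\Big]\Big|=\Big|\sum_{l\equiv0}G_l-\sum_{l\equiv h}G_l\Big|,\tag{3}$$
with congruences modulo $N$.

We use the Jacobi–Anger expansion $e^{is\cos\phi}=\sum_li^lJ_l(s)e^{il\phi}$ and the bound $|J_l(s)|\le(s/2)^l/l!$ for $l,s\ge0$. The first four terms of the alternating Bessel series show that $J_1(2)>0.576$ and $J_2(3)>0.48$.

*Case $N\ge45$.* Take $h=(N-d)/2$. Then $\gcd(h,N)=d$ and $15\le N/3\le h<N/2$. Take $f=3\cos\phi+2\cos2\phi$. Multiplying two Jacobi–Anger expansions gives
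$$G_0=-2\sum_{k\ge1\text{ odd}}(-1)^{(k-1)/2}J_{2k}(3)J_k(2).$$
The terms of the sum with $k\ge3$ have total modulus below $0.003$. Hence $|G_0|>2(0.48\cdot0.576-0.003)>0.546$.

On the lines $\operatorname{Im}\phi=\pm\log2$ we have $|\operatorname{Im}f|\le6$. Shifting the contour gives $|G_l|\le2^{-|l|}\cosh6<202\cdot2^{-|l|}$. Every index other than $0$ in (3) has $|l|\ge15$, so these terms total less than $404/2^{14}<0.025$. Thus $F>0.52$.

*Case $9\le N<45$ and $d=1$.* Take $h=1$ and $f=2\cos\phi$. Then $G_0=0$, $G_1=J_1(2)$ and $|G_l|\le1/|l|!$. The other indices in (3) have $|l|\ge8$, so $F>0.57$.

*Remaining cases.* Either $N$ is prime, or $d>1$ and $N\in\{9,15,21,25,27,33,35,39\}$. In each case $S_1=\emptyset$ and $|S_0|\le1$. Theorem 9 gives $F\ge\cos(\pi/6)$. $\square$

After a phase correction, an amplitude of modulus $f$ transmits an unknown qubit with average fidelity $\frac12+\frac f3+\frac{f^2}6$ [2]. By Theorem 10, every uniform XY chain exceeds $17/24$ at some time, and so beats the classical value $2/3$.

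## 4. Upper and Lower Bounds

For primes in $S_1$, we gain a further factor of about $p_1$ by moving the phase error to where $w$ is small. This requires words with very small low-frequency Fourier coefficients.

We obtain them by sigma-delta quantization. The filters in the next lemma, and the greedy rule used after it, are due to Güntürk [11]; see also [8]. We need a version that is periodic, has eight letters, and has exactly prescribed letter counts, so we include the proofs.

**Lemma 11.** *Let $m\ge1$ and $\sigma=1000$. For $0\le s\le m$ put*
$$\lambda_s=1+\sigma s^2,\qquad h_s=\prod_{s'\ne s}\frac{\lambda_{s'}}{\lambda_{s'}-\lambda_s},$$
*and let $H(\xi)=\sum_sh_se(-\lambda_s\xi)$. Then $\sum_s h_s=1$, and*
$$|h_0-1|+\sum_{s\ge1}|h_s|\le\frac1{112},\qquad\sum_s\lambda_s|h_s|=O(\sqrt m),\qquad|1-H(\xi)|\le(10^4m|\xi|)^{m+1}.$$

**Proof.** The $h_s$ are the Lagrange weights for evaluation at $0$ from the nodes $\lambda_s$, so they sum to $1$. We have
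$$1<h_0=\prod_{s=1}^m\Big(1+\frac1{\sigma s^2}\Big)\le e^{\pi^2/6\sigma}.$$
For $s\ge1$, the identity $\prod_{s'\ne s}|s'^2-s^2|=(m-s)!\,(m+s)!/2$ gives
$$|h_s|=\frac{2h_0}{\lambda_s}\binom{2m}{m+s}\Big/\binom{2m}m.$$
So the first quantity to be bounded is at most $h_0(1+\pi^2/3\sigma)-1\le e^{\pi^2/2\sigma}-1<1/112$. The second equals $h_04^m/\binom{2m}m=O(\sqrt m)$.

For the third, apply the Lagrange remainder formula to the real and imaginary parts of $\lambda\mapsto e(-\lambda\xi)$. Since $\prod_s\lambda_s=h_0\sigma^m(m!)^2$,
$$|1-H(\xi)|\le\sqrt2\,(2\pi|\xi|)^{m+1}\frac{h_0\sigma^m(m!)^2}{(m+1)!}\le(2\pi\sigma m|\xi|)^{m+1}.\qquad\square$$

Let $Q$ be a finite set of primes with least element $p\ge2000$. Choose $D\equiv1\pmod8$ with $p/15\le D\le p/14$. For $q\in Q$, let $\varepsilon_q\in\{1,3,5,7\}$ be the residue of $q$ modulo $8$, and put $\mu_q=(q-\varepsilon_qD)/8$. This is an integer, and $\mu_q\ge q/16$. Call an $(8,D)$-word with these parameters *standard*.

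For $f:\mathbb Z_q\to\mathbb C$, write $\hat f(k)=\mathbb E_{l\in\mathbb Z_q}f(l)e(-kl/q)$.

**Lemma 12.** *Let $q\in Q$, $m\ge1$ and $0<B\le q/(2\cdot10^4m)$. There is a standard word $\omega:\mathbb Z_q\to\mathbb Z_8$ such that, for each character $\chi$ of $\mathbb Z_8$, the function $f=\chi\circ\omega$ satisfies*
$$\sum_{0<|k|\le B}\frac{|\hat f(k)|^2}{|k|}=O\bigg(\frac1B\Big(\frac{10^4mB}q\Big)^{2m+2}+\frac{m\log q}{q^2}\bigg).$$

**Proof.** Let $\rho\in\mathbb R^8$ list the required letter counts divided by $q$. Its entries are at least $1/16$ and sum to $1$. Let $\mathbf e_c$, for $c\in\mathbb Z_8$, be the standard basis of $\mathbb R^8$.

Put $v(l)=0$ for $l\le0$. For $l=1,\dots,q$ in turn, form
$$V(l)=\rho+\sum_sh_sv(l-\lambda_s).$$
Let $\omega(l)$ index a largest entry of $V(l)$, and put $v(l)=V(l)-\mathbf e_{\omega(l)}$.

We claim that the entries of $v(l)$ sum to $0$ and lie in $[-1,7]$. Assume this for earlier indices. Since $\lambda_0=1$, Lemma 11 shows that each entry of $V(l)$ is at least $\frac1{16}-1-\frac7{112}=-1$. The entries of $V(l)$ sum to $1$, so the largest is positive. Hence the entries of $v(l)$ are at least $-1$ and sum to $0$, which proves the claim.

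Let $\tilde v$ be the $q$-periodic extension of $v(1),\dots,v(q)$. For $1\le l\le q$, the values $v(l-\lambda_s)$ and $\tilde v(l-\lambda_s)$ agree unless $l\le\lambda_s$. By Lemma 11,
$$\mathbf e_{\omega(l)}=\rho+\sum_sh_s\tilde v(l-\lambda_s)-\tilde v(l)+E(l),\qquad\sum_{l=1}^q\|E(l)\|_1=O(\sqrt m).\tag{4}$$
Summing over $l$ and using $\sum h_s=1$, we see that the letter counts differ from $q\rho$ by $O(\sqrt m)$. Change $O(\sqrt m)$ letters to make $\omega$ standard. After these changes are absorbed into $E$, equation (4) still holds.

Apply the linear map $\mathbf e_c\mapsto\chi(c)$ to (4), and let $v_\chi$ be the image of $\tilde v$. For $k\not\equiv0\pmod q$,
$$\hat f(k)=(H(k/q)-1)\,\hat v_\chi(k)+O(\sqrt m/q).$$
By Parseval's identity, $\sum_{k\in\mathbb Z_q}|\hat v_\chi(k)|^2=O(1)$. For $0<|k|\le B$, Lemma 11 gives
$$\frac{|1-H(k/q)|^2}{|k|}\le\frac1B\Big(\frac{10^4mB}q\Big)^{2m+2}.$$
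Together with $\sum_{0<|k|\le B}1/|k|=O(\log q)$, these estimates prove the lemma. $\square$

We now use these words to concentrate the error. Let $R=\prod_{q\in Q}q$. The map $\varphi(k)=\sum_qk_q/q$ is an isomorphism from $X_Q$ to $\frac1R\mathbb Z/\mathbb Z$.

**Lemma 13.** *Let $Q$ have least element $p\ge2000$. There is a function $u:X_Q\to\{1,-7\}$ with the following property. For each real $\beta$ there is a real function $y_\beta$ on $X_Q$ such that $u-y_\beta$ is balanced and*
$$\mathbb E_{X_Q}\big[2\sin^2\big(\pi(\beta+\varphi)\big)\,y_\beta^2\big]=O\bigg(\frac{\log(2\min\{|Q|,p\})}{p^3}\bigg).$$

**Proof.** Let $m$ be the least positive integer with $4^m\ge\min\{|Q|,p\}$, and put $B=p/(2\cdot10^4m)$. Take the words $\omega_q$ of Lemma 12, and let $u$ and $y$ be given by Lemma 8 with $K=8$.

For a function $Y$ on $X_Q$, put $\hat Y(l)=\mathbb E_{X_Q}[Y\,e(-l\varphi)]$. This has period $R$ in $l$. Call $l$ *constrained* if $\gcd(l,R)>1$. A function is balanced exactly when its transform vanishes at every constrained $l$. So we may change $\hat y$ freely at all other frequencies.

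*Interpolation.* For consecutive constrained integers $l$ and $l+\Lambda$, and for $0\le s\le\Lambda$, define
$$\hat Y(l+s)=e(\beta s)\Big[\Big(1-\frac s\Lambda\Big)\hat y(l)+\frac s\Lambda\,e(-\beta\Lambda)\,\hat y(l+\Lambda)\Big].$$
This defines a complex function $Y$ with $Y-y$ balanced. On this interval,
$$\sum_{s=1}^\Lambda\big|\hat Y(l+s)-e(\beta)\hat Y(l+s-1)\big|^2=\frac{|e(-\beta\Lambda)\hat y(l+\Lambda)-\hat y(l)|^2}\Lambda.$$
Let $\Delta(l)$ be the distance from $l$ to the nearest constrained integer other than $l$. By Parseval's identity,
$$\mathbb E_{X_Q}\big[|1-e(\beta+\varphi)|^2|Y|^2\big]=\sum_{l\in\mathbb Z_R}|\hat Y(l)-e(\beta)\hat Y(l-1)|^2\le4\sum_{l\in\mathbb Z_R}\frac{|\hat y(l)|^2}{\Delta(l)}.\tag{5}$$
Take $y_\beta=\operatorname{Re}Y$. Then $u-y_\beta$ is balanced. Since $|1-e(\xi)|^2=4\sin^2\pi\xi$, it remains to bound the last sum in (5).

*Estimating the sum.* We have $g=-\sum_{\chi\ne1}\chi$. Writing $f_{q,\chi}=\chi\circ\omega_q$, we obtain
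$$|\hat y(l)|^2\le\frac7{D^2}\sum_{\chi\ne1}\prod_{q\in Q}|\hat f_{q,\chi}(l)|^2.$$
Fix $\chi$. By Parseval's identity and the Chinese remainder theorem, the product is a probability distribution on $l\in\mathbb Z_R$. Under it, $l\equiv k\pmod q$ has probability $|\hat f_{q,\chi}(k)|^2$. Moreover,
$$\frac1{\Delta(l)}\le\frac1B+\sum_{q\in Q}\sum_{0<|k|\le B}\frac{\mathbf 1[l\equiv k\bmod q]}{|k|}.$$
By Lemma 12, the expectation of $1/\Delta$ is therefore
$$O\bigg(\frac1B+\frac{4^{-m}}B\sum_{q\in Q}\frac{p^2}{q^2}+m\sum_{q\in Q}\frac{\log q}{q^2}\bigg).$$
The first sum is at most $\min\{|Q|,p+1\}\le2\cdot4^m$. The second is $O(1/p)$, by Chebyshev's estimate $\sum_{q\le x}\log q=O(x)$ over primes and partial summation. So the expectation is $O(m/p)$. Since $D\ge p/15$, the right side of (5) is $O(m/p^3)$. $\square$

We can now combine the two kinds of primes.

**Theorem 14.** *There is an absolute constant $C$ such that the following holds for all distinct vertices $a,b$ of every path $P_n$.*

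1. *If $a+b\ne n+1$, then $F_n(a,b)\le15/16$.*
2. *If $a+b=n+1$, then $F_n(a,b)>1/2$ and*
$$\max\Big\{\frac1{p_0^2},\frac1{2p_1^3}\Big\}\le1-F_n(a,b)\le C\Big(\frac1{p_0^2}+\frac{\log(2\min\{r,p_1\})}{p_1^3}\Big).$$

**Proof.** By Lemma 4, Lemma 7 and Theorem 10, only the last inequality remains. Since $1-F\le1$, we may enlarge $C$ and assume that $p_0,p_1\ge2000$. Theorem 9 covers the case where $N$ is even and $S_1=\emptyset$. So we may also assume that an exempt prime exists only if $N$ is odd.

*Primes dividing $a$.* If $S_0\ne\emptyset$, apply Lemma 8 to any standard words for $Q=S_0$. Transfer the result to $\mathbb Z_{2N}$ through the digits $d_p$. This gives functions $u_0$ and $y_0$ with $u_0\in\{1,-7\}$ and $|y_0|\le105/p_0<1$. If $S_0=\emptyset$, put $u_0=1$ and $y_0=0$.

*Primes not dividing $a$.* We define $u_1$ and $y_1$ as functions of $\alpha(j)$.

- If $S_1\ne\emptyset$, apply Lemma 13 to $Q=S_1$. Fix a representative $\beta$ of each coset of $\frac1R\mathbb Z/\mathbb Z$ in $\mathbb R/\mathbb Z$. When $\alpha(j)=\beta+\varphi(k)$, put $u_1(j)=u(k)$ and $y_1(j)=y_\beta(k)$. Moving along a $q$-line with $q\in S_1$ runs through the coordinate $k_q$ and fixes the others. Also, $\alpha$ maps each coset of the subgroup of order $R$ in $\mathbb Z_{2N}$ bijectively onto a coset of $\frac1R\mathbb Z/\mathbb Z$, so the bound of Lemma 13 can be averaged over these cosets.
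- If there is an exempt prime $q$, then $N$ is odd and $\alpha$ takes its values in $\frac1q\mathbb Z/\mathbb Z$. Put $u_1=1$ and $y_1=q\,\mathbf 1[\alpha=0]$. Then $wy_1^2=0$.
- Otherwise put $u_1=1$ and $y_1=0$.

In every case, $u_1-y_1$ has period $N$. It sums to zero on $q$-lines for $q\nmid a$ and is constant on $p$-lines for $p\mid a$. Furthermore,
$$\mathbb E[wy_1^2]=O\big(p_1^{-3}\log(2\min\{r,p_1\})\big).$$

*The product.* The function $z=(u_0-y_0)(u_1-y_1)$ has period $N$. On any line one factor is constant and the other sums to zero, so $z$ sums to zero on every line. Write
$$z=u_0u_1-y,\qquad y=y_0u_1+(u_0-y_0)y_1.$$
Then $u_0u_1\equiv1\pmod8$ and $|y|\le7|y_0|+8|y_1|$.

*Symmetrization.* Let $2^\nu$ be the exact power of two dividing $N$, and define
$$\kappa(j)=\begin{cases}(-1)^j\pi/2,&\nu=0,\\ \pi\cos(\pi j/2),&\nu=1,\\ \pi\operatorname{sgn}\cos(\pi j/2^\nu),&\nu\ge2,\ j\text{ odd},\\0,&\nu\ge2,\ j\text{ even}.\end{cases}$$
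This function is even and constant on lines. It satisfies $\kappa(j+N)=-\kappa(j)$ and is congruent modulo $2\pi$ to a target $\tau$. Hence
$$x(j)=\kappa(j)\,\frac{z(j)+z(-j)}2$$
is admissible.

The average of two integers congruent to $1$ modulo $8$ is congruent to $1$ modulo $4$, and $4\kappa(j)\in2\pi\mathbb Z$. Therefore
$$x(j)-\tau(j)\equiv-\kappa(j)\,\frac{y(j)+y(-j)}2\pmod{2\pi}.$$
Since $w$ is even and $1-\cos\eta\le\eta^2/2$, Lemma 5 gives
$$1-F\le\frac{\pi^2}2\,\mathbb E[wy^2]=O\big(p_0^{-2}+\mathbb E[wy_1^2]\big).\qquad\square$$

Theorem 14 contains Theorem 2. Indeed, for a mirror pair it says that $F=1$ exactly when $N$ has no odd prime factor other than an exempt one. This means that $N$ is a power of two, or that $N=2^\nu p$ with $2^\nu\mid2a$. In the latter case $p\nmid a$ holds automatically, because $a\ne N/2$.

In all other cases the upper and lower bounds differ by a factor $O(\log 2r)$, or $O(1)$ if $r=0$. This is $O(\log\log n)$, since $r\le\log_2N$. The theorem also immediately characterizes asymptotically perfect transfer.

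**Corollary 15.** *Along a sequence of paths with pairs of distinct vertices $a,b$, we have $F_n(a,b)\to1$ if and only if $a+b=n+1$ eventually and $\min\{p_0,p_1\}\to\infty$.*

The lengths in Theorem 1 have density zero. Once a fixed error is allowed, a positive proportion of lengths qualify, and the exponent $3$ determines that proportion.

**Corollary 16.** *The upper and lower natural densities of $\{n:F_n(1,n)\ge1-\epsilon\}$ are both*
$$\frac{6e^{-\gamma_E}+o(1)}{\log(1/\epsilon)}\qquad(\epsilon\to0),$$
*where $\gamma_E$ is Euler's constant.*

**Proof.** Discard the lengths in Theorem 1. For the others, $S_0=\emptyset$ and $p_1$ is the least odd prime factor of $n+1$. By Theorem 14, the inequality $F\ge1-\epsilon$ implies $p_1\ge(2\epsilon)^{-1/3}$. For small $\epsilon$, it is implied by $p_1\ge\epsilon^{-1/3}\log(1/\epsilon)$.

By Mertens' theorem, the integers with no odd prime factor below $T$ have density
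$$\prod_{2<p<T}\Big(1-\frac1p\Big)\sim\frac{2e^{-\gamma_E}}{\log T}.$$
Both thresholds satisfy $\log T\sim\frac13\log(1/\epsilon)$. $\square$

We leave open whether the logarithm in Theorem 14 is needed when $r$ is unbounded. All results here concern the supremum over time, and none bounds the time required to approach it.

## References

1. L. Banchi, G. Coutinho, C. Godsil and S. Severini, Pretty good state transfer in qubit chains — the Heisenberg Hamiltonian, *J. Math. Phys.* 58 (2017), 032202.
2. S. Bose, Quantum communication through an unmodulated spin chain, *Phys. Rev. Lett.* 91 (2003), 207901.
3. A. Chan, W. Drazen, O. Eisenberg, M. Kempton and G. Lippner, Pretty good quantum fractional revival in paths and cycles, *Algebr. Comb.* 4 (2021).
4. M. Christandl, N. Datta, T. Dorlas, A. Ekert, A. Kay and A. Landahl, Perfect transfer of arbitrary states in quantum spin networks, *Phys. Rev. A* 71 (2005), 032312.
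5. G. Coutinho, P. Baptista, C. Godsil, T. Spier and R. Werner, Irrational quantum walks, *SIAM J. Appl. Algebra Geom.* 7 (2023).
6. G. Coutinho, K. Guo and V. Schmeits, Peak state transfer in continuous quantum walks, arXiv:2505.11986.
7. G. Coutinho, K. Guo and C. M. van Bommel, Pretty good state transfer between internal nodes of paths, arXiv:1611.09836.
8. P. Deift, C. S. Güntürk and F. Krahmer, An optimal family of exponentially accurate one-bit sigma-delta quantization schemes, arXiv:1001.5079.
9. C. Godsil, State transfer on graphs, *Discrete Math.* 312 (2012), 129–147.
10. C. Godsil, S. Kirkland, S. Severini and J. Smith, Number-theoretic nature of communication in quantum spin systems, *Phys. Rev. Lett.* 109 (2012), 050502.
11. C. S. Güntürk, One-bit sigma-delta quantization with exponential accuracy, *Comm. Pure Appl. Math.* 56 (2003), 1608–1630.
12. E. Jonckheere, F. C. Langbein and S. Schirmer, Quantum networks: anti-core of spin chains, arXiv:1403.0159.
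13. M. Kang, Arithmetic of Bohr frequencies governs uniform mixing in randomly timed quantum spin chains, arXiv:2609.14463.
14. S. Kirkland and C. M. van Bommel, State transfer on paths with weighted loops, arXiv:2112.02369.
15. B. M. Levitan and V. V. Zhikov, *Almost Periodic Functions and Differential Equations*, Cambridge University Press, 1982.
16. C. M. van Bommel, A complete characterization of pretty good state transfer on paths, arXiv:1612.05603.
17. C. M. van Bommel, Pretty good state transfer of multiple qubit states on paths, arXiv:1910.08154.
18. L. Vinet and A. Zhedanov, Almost perfect state transfer in quantum spin chains, arXiv:1205.4680.
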